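\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rp}{\rho_{\mathfrak p}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A sharp criterion for KPP fronts in the hyperbolic space]{A sharp criterion for traveling-wave behavior of Fisher-KPP solutions in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fisher-KPP equation in the hyperbolic space in the propagation regime, with no symmetry assumption on the initial datum. We characterize the data whose solutions converge, locally uniformly in a given open set of directions, to the traveling wave of minimal speed with Bramson's logarithmic delay and a shift that depends on the direction. The condition is that an explicit moment of the datum over horoballs be finite and continuous in that set. For compactly supported data the shift is Lipschitz, as conjectured by Gonz\'alez, Gonz\'alvez and Quir\'os. In fact it is $C^{1,1}$, and it is real analytic if the reaction is. In the full class of admissible data, every continuous function on the sphere occurs as a shift. The usual hypothesis $f'\le f'(0)$ is not needed.
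\end{abstract}

\keywords{Hyperbolic space; Fisher-KPP equation; Bramson shift; horospherical transform}
\subjclass[2020]{35K57, 58J35, 35C07, 35B40}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

This paper determines which solutions to
\begin{equation}\label{KPP}\tag{KPP}
u_t=\Delta u+f(u)\quad\text{in }\Hd\times\R_+,\qquad u(\cdot,0)=u_0\quad\text{in }\Hd,
\end{equation}
approach the traveling wave of minimal speed in Bramson's moving frame. We write $\Delta$ for the Laplace-Beltrami operator of $\Hd$, $d\ge2$. Initial data are measurable, all data and solutions take values in $[0,1]$, and the reaction satisfies
\begin{equation}\label{Hf}\tag{$\mathrm H_f$}
f\in C^2([0,1]),\quad f(0)=f(1)=0,\quad f'(1)<0,\quad 0<f(u)\le f'(0)u\ \text{ for }u\in(0,1).
\end{equation}
We always assume that $f'(0)>\lambda_1:=(d-1)^2/4$, and we set
\[
n:=d-1,\quad \lambda:=\sqrt{f'(0)},\quad c_0:=2\lambda,\quad c_*:=c_0-n>0,\quad k:=\frac3{c_0},\quad m(t):=c_*t-k\log t .
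\]
The wave of minimal speed is the decreasing solution $\Phi$ to $\Phi''+c_0\Phi'+f(\Phi)=0$ joining $1$ to $0$; see \cite{AW,HNRR}. We fix its translation by requiring
\begin{equation}\label{tail}
e^{\lambda s}\Phi(s)=s+O(1)\quad\text{as }s\to\infty .
\end{equation}

\medskip
\noindent{\bf The KPP problem in $\R^d$.}
On the line, Bramson \cite{Br} showed that the front is located at $c_0t-k\log t+\text{const}+o(1)$ exactly when
\begin{equation}\label{Bramson}
\int_0^\infty xe^{\lambda x}u_0(x)\dd x<\infty;
\end{equation}
see also the account in \cite{BB}. For data vanishing on a half-line, PDE proofs were given in \cite{HNRR,NRR}. For compactly supported data in $\R^d$ the coefficient $k$ becomes $(d+2)/c_0$ \cite{Ga}. In that setting Roquejoffre, Rossi and Roussier-Michon \cite{RRR} obtained convergence to $\Phi$ with a shift that is a Lipschitz function of the direction, and this function need not be constant \cite{Ro}. For data lying between the indicator functions of two half-spaces, convergence can fail \cite{RR}.

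\medskip
\noindent{\bf The KPP problem in $\Hd$.}
Matano, Punzo and Tesei \cite{MPT} identified the threshold $\lambda_1$ and the spreading speed $c_*$. The work closest to ours is that of Gonz\'alez, Gonz\'alvez and Quir\'os \cite{GGQ}. They use three coordinate systems $(\rho_i,\theta_i)$, $i\in\{\mathfrak e,\mathfrak h,\mathfrak p\}$, in which $\rho_i$ is the distance to a point, the signed distance to a hyperplane, or the signed distance to a horosphere (negative inside it). The variable $\theta_i$ ranges over $\mathcal N_i=\Sd$, $\mathbb H^{d-1}$ or $\R^{d-1}$, respectively. Their Theorem~1.3 states that $u-\Phi(\rho_i-m(t)-\beta)\to0$ uniformly in $\{\rho_i\ge0\}$, for a constant $\beta$, provided that $u_0\not\equiv0$ depends only on $\rho_i$, that it vanishes for large $\rho_i$, and that $f'\le f'(0)$. They conjecture that for general compactly supported data the same holds, for $i=\mathfrak e$, with a Lipschitz function $\beta$ on $\Sd$.

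More recently, Hu \cite{Hu} located the level sets for nonsymmetric data and periodic reactions up to a bounded error. A result with the same precision for radial data on trees is proved in \cite{AMPP}.

\medskip
\noindent{\bf Objectives.}
We remove the three hypotheses of \cite[Theorem 1.3]{GGQ} and find the exact counterpart of \eqref{Bramson}. Let $(\rho,\theta)$ be polar coordinates about the center $o$ of the Poincar\'e ball, and let $\mu$ be the hyperbolic volume. For $\xi\in\Sd$, define the Busemann function and the \emph{horoball moment} of the datum by
\[
b_\xi(x):=\log\frac{1-|x|^2}{|x-\xi|^2},\qquad
M(\xi):=\int_{\Hd}b_\xi^+\,e^{\lambda b_\xi}\,u_0\dd\mu\in[0,\infty],
\]
where $a^+=\max\{a,0\}$. The behavior that we want to characterize is
\begin{equation}\label{TW}
\lim_{t\to\infty}\ \sup_{\rho\ge0}\big|u(\rho,\theta,t)-\Phi\big(\rho-m(t)-\beta(\theta)\big)\big|=0 .
\end{equation}

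\begin{theorem}\label{main}
Let $u_0\not\equiv0$ and let $\Omega\subset\Sd$ be open.
\begin{itemize}
\item[(i)] There is a locally bounded $\beta:\Omega\to\R$ such that \eqref{TW} holds for every $\theta\in\Omega$ if and only if $M$ is locally bounded in $\Omega$. In this case, with $I:=\int_{\R^n}(1+|w|^2)^{-\lambda}\dd w$,
\begin{equation}\label{formula}
e^{\lambda\beta(\theta)}=\frac1{2\sqrt\pi\,I}\lim_{t\to\infty}\int_{\Hd}(b_\theta-c_*t)^+e^{\lambda(b_\theta-c_*t)}u(\cdot,t)\dd\mu .
\end{equation}
\item[(ii)] There is $\beta:\Omega\to\R$ such that \eqref{TW} holds locally uniformly in $\theta\in\Omega$ if and only if $M$ is finite and continuous in $\Omega$. In this case $\beta$ is continuous.
\item[(iii)] If $M(\theta)=\infty$, then $u(m(t)+s,\theta,t)\to1$ as $t\to\infty$ for every $s\in\R$.
\end{itemize}
\end{theorem}

The Euclidean closure of the horoball $\{b_\xi\ge0\}$ meets $\Sd$ only at $\xi$. Hence $M$ is always finite and continuous in
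\[
\Omega_0:=\Sd\setminus\overline{\supp u_0},
\]
the closure being again Euclidean. Thus convergence holds in every direction at which the support does not accumulate, whatever the datum does elsewhere. In these directions the shift is more regular.

\begin{theorem}\label{reg}
Let $u_0\not\equiv0$.
\begin{itemize}
\item[(i)] For all $\xi,\xi'\in\Omega_0$,
\begin{equation}\label{lip}
\inf_{\supp u_0}(b_\xi-b_{\xi'})\le\beta(\xi)-\beta(\xi')\le\sup_{\supp u_0}(b_\xi-b_{\xi'}).
\end{equation}
In particular, $\beta$ is locally Lipschitz in $\Omega_0$. If $\supp u_0\subset\{\rho\le R\}$, then \eqref{TW} holds uniformly in $\Sd$ and $|\nabla\beta|\le\sinh R$. This constant is optimal.
\item[(ii)] Let $u_0$ have compact support. If $f\in C^N([0,1])$, $N\ge2$, then $\beta\in C^{N-1,1}(\Sd)$. If $f$ is real analytic on $[0,1]$, then $\beta$ is real analytic.
\end{itemize}
\end{theorem}

Part (i) contains the conjecture of \cite{GGQ}. Our next result shows that nothing beyond continuity can be asserted in Theorem~\ref{main}\,(ii).

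\begin{theorem}\label{range}
For every $\beta\in C(\Sd)$ there is a datum for which \eqref{TW} holds uniformly in $\Sd$. The shifts of compactly supported data are dense in $C(\Sd)$.
\end{theorem}

Finally, the Euclidean oscillations found in \cite{RR} do not occur in $\Hd$.

\begin{corollary}\label{trapped}
Let $i\in\{\mathfrak e,\mathfrak h,\mathfrak p\}$, and assume that $\underline u_0(\rho_i)\le u_0\le\one_{\{\rho_i\le R\}}$ for some $R$ and some measurable $\underline u_0\ge0$, $\underline u_0\not\equiv0$. Then there is a bounded Lipschitz function $\beta_i:\mathcal N_i\to\R$ such that
\[
\lim_{t\to\infty}\ \sup_{\{\rho_i\ge0\}}\big|u(\cdot,t)-\Phi\big(\rho_i-m(t)-\beta_i(\theta_i)\big)\big|=0 .
\]
\end{corollary}

For symmetric data $\beta_i$ is constant, and we recover \cite[Theorem 1.3]{GGQ} without assuming $f'\le f'(0)$.

\medskip
\noindent\emph{Remark.} The criterion has to involve an open set of directions. For $u_0=\one_{\{b_\xi<0\}}$ we have $M(\xi)=0$. However, the solution depends only on $z=b_\xi$ and solves $u_t=u_{zz}-nu_z+f(u)$, so it advances towards $\xi$ with speed $c_0+n$.

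\medskip
\noindent{\bf Future perspectives.}
We do not know whether Theorem~\ref{reg}\,(ii) holds in $\Omega_0$ for data with unbounded support, or whether the shift can be smoother than the reaction. It also remains to find the position of the front in directions where $M=\infty$.

\medskip
\noindent{\bf Organization of the paper.}
Sections~\ref{geo} and~\ref{pre} contain the geometric and analytic tools. The proof of Theorem~\ref{main} is outlined in Section~\ref{strategy} and carried out in Section~\ref{details}. The remaining results are proved in Section~\ref{shift}.

\section{Geometric background}\label{geo}

\noindent{\bf Polar coordinates.}
We denote geodesic balls by $B_r(x)$, and the unit-speed ray from $o$ to $\xi$ by $\gamma_\xi$. We have
\[
\Delta=\partial_\rho^2+n\coth\rho\,\partial_\rho+\sinh^{-2}\!\rho\,\Delta_{\Sd},\qquad
e^{-b_\xi}=\cosh\rho-(\theta\cdot\xi)\sinh\rho .
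\]
The function $b_\xi$ is $1$-Lipschitz, $|b_\xi|\le\rho$, and $b_\xi=\rho$ on $\gamma_\xi$. Moreover, $e^{\rho-b_\xi}=1+\frac12e^\rho\sinh\rho\,|\theta-\xi|^2$. Rescaling the sphere around $\xi$ by the factor $\sinh\rho$, and using $2\lambda>n$, we get for every $\varphi\in C(\Sd)$
\begin{equation}\label{approx}
\sinh^n\!\rho\int_{\Sd}e^{\lambda(b_\xi(\rho,\theta)-\rho)}\varphi(\theta)\dd\theta\to I\varphi(\xi)\quad\text{as }\rho\to\infty,\text{ uniformly in }\xi .
\end{equation}

\medskip
\noindent{\bf Coordinates adapted to a direction.}
Given $\xi$, we use the half-space model $\{(y,h)\in\R^n\times\R_+\}$ with $\xi=\infty$ and $o=(0,1)$. Put $z:=\log h=b_\xi$ and $w:=y/h$. Then
\begin{equation}\label{half}
\Delta=\partial_z^2-n\partial_z+e^{2z}\Delta_y,\qquad {\rm d}\mu=e^{-nz}\dd y\dd z=\dd w\dd z,\qquad 2\cosh\rho=\frac{1+|y|^2+h^2}h .
\end{equation}
The parabolic coordinate centered at the antipodal point $-\xi$ is
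\begin{equation}\label{rp}
\rp:=-b_{-\xi}=\log\frac{|y|^2+h^2}{h}=z+\log(1+|w|^2)\le\rho .
\end{equation}
In the corresponding coordinates, $\Delta=\partial_{\rp}^2+n\partial_{\rp}+e^{-2\rp}\Delta_{\theta_{\mathfrak p}}$.

For $a>1$, let $r$ be the signed distance to the hyperplane $\{|y|^2+h^2=a^2\}$, so that $2\sinh r=(|y|^2+h^2-a^2)/(ah)$. On functions of $r$ the Laplacian acts as $\partial_r^2+n\tanh r\,\partial_r$. The half-space $\{r>0\}$ does not contain $o$, and for large $a$ it lies in any prescribed cone $\{|\theta-\xi|<\delta\}$. So does the horoball $\{z>\log a\}$. From $e^r\ge2\sinh r$ we obtain
\begin{equation}\label{r}
r^+\ge z+\log(1+|w|^2)-C_a\ \text{ if }z\ge0,\qquad r^+\ge\log(1+|y|^2)-C_a\ \text{ if }z\le2 .
\end{equation}

\medskip
\noindent{\bf The horospherical transform.}
The integral of a function $g$ over the horosphere $\{b_\xi=z\}$ is
\[
\mathcal R_\xi g(z):=\int_{\R^n}g(e^zw,e^z)\dd w=e^{-nz}\int_{\R^n}g(y,e^z)\dd y;
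\]
see \cite{He}. By \eqref{half}, whenever differentiation under the integral is allowed,
\begin{equation}\label{inter}
\mathcal R_\xi\Delta g=(\partial_z^2+n\partial_z)\mathcal R_\xi g .
\end{equation}

\section{Analytic preliminaries}\label{pre}

By \eqref{Hf}, $f(u)=(\lambda^2-q(u))u$ with $0\le q(u)\le Cu$. We use freely the interior parabolic estimates, whose constants do not depend on the point of $\Hd$. We also use the maximum principle for $\partial_t-\Delta$ plus a bounded potential, on open subsets of $\Hd\times(t_0,t_1)$, for subsolutions that are bounded above.

\medskip
\noindent{\bf Heat kernels.}
Let $G_t(z):=(4\pi t)^{-1/2}e^{-z^2/4t}$. The Dirichlet kernel of the half-line, $D_t(z,z'):=G_t(z-z')(1-e^{-zz'/t})$, satisfies
\begin{equation}\label{D}
D_t(z,z')\le\frac{zz'}{2\sqrt\pi\,t^{3/2}},\qquad\int_0^\infty zD_t(z,z')\dd z=z',\qquad\int_0^\infty D_t(z,z')\dd z\le\frac{z'}{\sqrt t}.
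\end{equation}
The boundary kernel $H_t(z):=(z/t)G_t(z)$ satisfies $\int_0^\infty zH_t(z)\dd z=\int_0^\infty H_t(z)\dd t=1$. By \eqref{half} and the symmetry of the heat kernel of $\Hd$, for $g,\phi\ge0$ we have
\begin{equation}\label{dual}
\int\phi(b_\xi)\,e^{t\Delta}g\dd\mu=\int(G_t*\phi)(b_\xi-nt)\,g\dd\mu .
\end{equation}
In particular,
\begin{equation}\label{Theta}
e^{\lambda^2t}\int(b_\xi-c_*t)^+e^{\lambda(b_\xi-c_*t)}e^{t\Delta}g\dd\mu=\int\Theta_t(b_\xi)e^{\lambda b_\xi}g\dd\mu,\qquad\Theta_t:=G_t*z^+ .
\end{equation}
Note that $z^+<\Theta_t(z)\le z^++\sqrt t$.

\begin{lemma}\label{smooth}
Let $\ell:\Hd\to\R$ be $\Lambda$-Lipschitz. Then $e^{t\Delta}e^\ell\le C_{\Lambda,T}\,e^\ell$ for $t\le T$. If a solution $u$ satisfies $\int_{B_1(x)}u(\cdot,t_0)\dd\mu\le e^{\ell(x)}$ for all $x$, then $u(\cdot,t_0+1)\le C_\Lambda e^\ell$.
\end{lemma}

\begin{proof}
The heat kernel at distance $\rho$ is comparable to
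\[
t^{-d/2}(1+\rho)(1+\rho+t)^{(d-3)/2}e^{-(\rho+nt)^2/4t};
\]
see \cite[Theorem 5.7.2]{Da}. Its integral against $e^{\Lambda\rho}$ is therefore bounded for $t\le T$, which is the first claim. At $t=1$ it is at most $Ce^{-\Lambda'\rho}$, with $\Lambda'=\Lambda+d$. Since $u(\cdot,t_0+1)\le e^{\lambda^2}e^\Delta u(\cdot,t_0)$, Fubini's theorem gives
\[
u(x,t_0+1)\le C\int e^{-\Lambda'\operatorname{dist}(x,x')}\Big(\int_{B_1(x')}u(\cdot,t_0)\dd\mu\Big)\dd\mu(x')\le Ce^{\ell(x)}.\qedhere
\]
\end{proof}

\noindent{\bf Propagation.}
Since $f'(0)>\lambda_1$, every nontrivial solution tends to $1$ locally uniformly \cite[Theorem~3.2]{MPT}. By comparison and homogeneity, for all $\delta,\varepsilon,R>0$ there is $T_*$ such that, for every solution and all $x$ and $t_0$,
\begin{equation}\label{hair}
u(\cdot,t_0)\ge\delta\ \text{ in }B_1(x)\quad\Longrightarrow\quad u\ge1-\varepsilon\ \text{ in }B_R(x)\times[t_0+T_*,\infty).
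\end{equation}

\section{Traveling-wave behavior: Strategy of the proof of Theorem~\ref{main}}\label{strategy}

We fix a direction $\xi$, introduce the main quantities, and describe their roles.

\smallskip
\noindent\underline{1. Classes of data.}
For $K\ge1$, let $\mathcal C_K(\xi)$ be the set of data such that $M(\theta)\le K$ whenever $|\theta-\xi|\le1/K$. We call a family $\mathcal F\subset\mathcal C_K(\xi)$ \emph{tight} if
\[
\lim_{L\to\infty}\ \sup_{u_0\in\mathcal F}\int_{\{b_\xi>L\}}b_\xi e^{\lambda b_\xi}u_0\dd\mu=0 .
\]
All limits will be uniform on tight families. Uniformity in the direction then follows by rotating the datum.

\smallskip
\noindent\underline{2. Reduction to one variable.}
In place of a symmetry, we use the horospherical transform. Set
\[
v(\varrho,t):=e^{\lambda\varrho}\,\mathcal R_\xi[u(\cdot,t)](\varrho+c_*t),\qquad J(t):=\int_0^\infty\varrho\,v(\varrho,t)\dd\varrho .
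\]
Then $J(0)=M(\xi)$, $J(t)$ is the integral in \eqref{formula}, and $v$ solves a one-dimensional heat equation with absorption. Horospheres have infinite area, so the bound $u\le1$ alone does not control $v$. Nevertheless, we will show that $v\le Ce^{c_*\varrho/2}$, so that $v$ almost satisfies a Dirichlet condition behind the front.

\smallskip
\noindent\underline{3. The leading edge.}
We deduce that $J(t)$ has a limit $J_\infty$, which determines $v$ ahead of the front. The comparison with a Dirichlet problem is the idea of \cite{HNRR,NRR}, and the weight in $J$ is that of the derivative martingale of \cite{LS}. For the linear heat equation, direction-dependent asymptotics are studied in \cite{Va,Pa,CGM}.

\smallskip
\noindent\underline{4. Return to the solution.}
Seen from $\gamma_\xi(m(t))$, the solution converges along subsequences to entire solutions. A Liouville theorem shows that these are horospherical waves, and their transforms identify the shift. The last part of that theorem is a sliding argument of the type used in \cite{BH,HNRR}, which does not require $f'\le f'(0)$.

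\smallskip
\noindent\underline{5. Necessity.}
We bound $M(\xi)$ in terms of $J_\infty$, and apply this bound to truncations of the datum.

\section{Traveling-wave behavior: Details of the proof of Theorem~\ref{main}}\label{details}

In the first three subsections $u_0\in\mathcal C_K(\xi)$. Unless otherwise indicated, constants and the meaning of ``large time'' depend only on $d$, $f$ and $K$.

\subsection{First bounds}

\begin{lemma}\label{rough}
For $t\ge1$,
\begin{equation}\label{rough1}
u\le Ce^{-\lambda(b_\xi-c_*t)}\ \text{ in }\Hd,\qquad v\le C\min\{1,e^{c_*\varrho/2}\}\ \text{ for }\varrho\ge-c_*t .
\end{equation}
For $t>1$, $v$ is a classical solution to
\begin{equation}\label{eqv}
v_t=v_{\varrho\varrho}-Qv,\qquad 0\le Q(\varrho,t)\le C\sup_{\{b_\xi=\varrho+c_*t\}}u(\cdot,t).
\end{equation}
For $1\le t\le T$ and $L\ge0$,
\begin{equation}\label{tight}
\int_{\{b_\xi>L\}}(1+b_\xi)e^{\lambda b_\xi}u(\cdot,t)\dd\mu\le C_T\Big(e^{-L}+\int_{\{b_\xi>L/2\}}b_\xi e^{\lambda b_\xi}u_0\dd\mu\Big).
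\end{equation}
\end{lemma}

\begin{proof}
Choose $a=a(K)$ such that $\{r>0\}\subset\{|\theta-\xi|<1/K\}$. If $x=(\rho,\theta)$ and $r(x)\ge2$, then $b_\theta\ge\rho-1\ge r(x)-1\ge1$ in $B_1(x)$. We use $M(\theta)\le K$ at such points and $u_0\le1$ at the others, and obtain
\begin{equation}\label{avg}
\int_{B_1(x)}u_0\dd\mu\le Ce^{-\lambda r^+(x)}\quad\text{for all }x\in\Hd .
\end{equation}
By Lemma~\ref{smooth}, $u(\cdot,1)\le Ce^{-\lambda r^+}$. The function $\bar u:=e^{\lambda c_*t}(e^{-\lambda r}-e^{-(\lambda+1)r})$ satisfies
\[
(\partial_t-\Delta-\lambda^2)\bar u=e^{\lambda c_*t-(\lambda+1)r}\big(c_*+1+O(e^{-r})\big)\ge0
\]
for $r\ge r_0$, if $r_0>0$ is large. On $\{r=r_0\}$ it is bounded below by a positive constant. Hence $u\le C\bar u$ for $r\ge r_0$ and $t\ge1$, so that
\[
u\le C\min\{1,e^{-\lambda(r^+-c_*t)}\}\quad\text{in }\Hd\times[1,\infty).
\]
With \eqref{r}, this gives the first bound in \eqref{rough1}. For $\varrho\ge-c_*t$ it also gives
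\[
v(\varrho,t)\le Ce^{\lambda\varrho}\int_{\R^n}\min\{1,e^{-\lambda\varrho}(1+|w|^2)^{-\lambda}\}\dd w\le C\min\{1,e^{(\lambda-n/2)\varrho}\},
\]
which is the second bound.

By interior estimates, $u$, $u_t$ and the first two spatial derivatives of $u$ are $O((1+|y|^2)^{-\lambda})$, locally uniformly in $z\in\R$ and $t>1$. We may therefore apply \eqref{inter}, and \eqref{eqv} follows with $Q=\mathcal R_\xi(q(u)u)/\mathcal R_\xi u$ (or $Q=0$ if $u\equiv0$).

Let $\omega(z):=(1+z)e^{\lambda z}$ for $z\ge0$ and $\omega(z):=e^{(n+1)z}$ for $z\le0$. Its logarithm is Lipschitz. By \eqref{avg}, Fubini's theorem and \eqref{r},
\[
\int\omega(b_\xi)u_0\dd\mu\le2K+C\int_{\{z\le2\}}e^{(n+1)z}e^{-\lambda r^+}\dd\mu\le C .
\]
For $1\le t\le T$, the function $(G_t*(\omega\one_{(L,\infty)}))(z-nt)$ is at most $C_T\,\omega(z)$ for all $z$, and at most $C_Te^{-L}\omega(z)$ for $z\le L/2$. Since $u\le e^{\lambda^2t}e^{t\Delta}u_0$, estimate \eqref{tight} follows from \eqref{dual}.
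\end{proof}

\subsection{The leading edge}

\begin{lemma}
For $t\ge3$,
\begin{align}
v(\varrho,t)&\le Ct^{-3/2}(\varrho^++\log t)&&\text{for }\varrho\ge-c_*t,\label{logv}\\
u(\cdot,t)&\le Ct^{-3/2}\big((b_\xi-c_*t)^++\log t\big)e^{-\lambda(b_\xi-c_*t)}&&\text{in }\Hd.\label{logu}
\end{align}
\end{lemma}

\begin{proof}
Let $\ell_T:=(8/c_*)\log T$, and fix $T_0\ge2$ such that $\ell_{2T}\le c_*T$ for $T\ge T_0$. By \eqref{rough1}, $v\le CT^{-4}$ when $-c_*t\le\varrho\le-\ell_T$. We compare $v$ with a solution to the heat equation in $(-\ell_T,\infty)\times(T,2T)$. For $z\ge0$ this gives
\begin{equation}\label{dyadic}
v(z-\ell_T,2T)\le\int_0^\infty D_T(z,z')\,v(z'-\ell_T,T)\dd z'+CT^{-4}\operatorname{erfc}\Big(\frac z{2\sqrt T}\Big).
\end{equation}
Set $S(T):=\int(\varrho+\ell_T)^+v(\varrho,T)\dd\varrho$. Since $\ell_{2T}-\ell_T$ is constant, \eqref{dyadic} and \eqref{D} yield
\[
S(2T)\le(1+CT^{-1/2})S(T)+CT^{-3}.
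\]
By \eqref{tight}, $S\le C$ in $[T_0,2T_0]$. Iterating, $S\le C$ in $[T_0,\infty)$. Now \eqref{dyadic} and the first bound in \eqref{D} give \eqref{logv} for $t\ge2T_0$. For $2\le t\le2T_0$ it follows from \eqref{rough1}.

Let $t\ge2$. If $b_\xi(x)\ge1$, we integrate $\mathcal R_\xi u$ over $[b_\xi(x)-1,b_\xi(x)+1]$ and find that $\int_{B_1(x)}u(\cdot,t)\dd\mu$ is bounded by a multiple of the right-hand side of \eqref{logu} at $x$. This is also true if $b_\xi(x)\le1$, because that right-hand side is then bounded below. Its logarithm is Lipschitz in $x$, uniformly in $t$, so Lemma~\ref{smooth} gives \eqref{logu}.
\end{proof}

\begin{proposition}\label{edge}
The limit $J_\infty:=\lim_{t\to\infty}J(t)$ exists, and
\begin{equation}\label{rate}
J_\infty\le C,\qquad|J_\infty-J(T)|\le CT^{-1/2}\log T\quad\text{for }T\ge3 .
\end{equation}
Moreover, if $\varrho_t:=t^{1/5}-k\log t$, then $t^{3/2}v(\varrho_t,t)/\varrho_t\to A:=J_\infty/(2\sqrt\pi)$, uniformly on tight families.
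\end{proposition}

\begin{proof}
By \eqref{logv}, \eqref{logu} and \eqref{eqv}, both $v(0,t)$ and $\sup_{\varrho\ge0}Q(\varrho,t)$ are at most $Ct^{-3/2}\log t$. Their integrals over $(T,\infty)$ are thus bounded by $\varepsilon_T:=CT^{-1/2}\log T$. Let
\[
v_T(\varrho,t):=\int_0^\infty D_{t-T}(\varrho,\varrho')\,v(\varrho',T)\dd\varrho' .
\]
By comparison, for $\varrho>0$ and $t>T$,
\begin{equation}\label{sandwich}
e^{-\varepsilon_T}v_T\le v\le v_T+\int_T^tH_{t-\tau}(\varrho)\,v(0,\tau)\dd\tau .
\end{equation}
Taking first moments, we get $e^{-\varepsilon_T}J(T)\le J(t)\le J(T)+\varepsilon_T$. Since $J(3)\le C$ by \eqref{tight}, the limit exists and \eqref{rate} holds.

Fix $T$. The quotient $2\sqrt\pi\,t^{3/2}D_{t-T}(\varrho_t,\varrho')/(\varrho_t\varrho')$ is bounded for large $t$, and tends to $1$ uniformly for bounded $\varrho'$. By \eqref{tight},
\[
t^{3/2}v_T(\varrho_t,t)/\varrho_t\to J(T)/(2\sqrt\pi)
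\]
uniformly on tight families. Splitting the last integral in \eqref{sandwich} at $\tau=t/2$, we bound it by $Ct^{-3/2}(\varepsilon_T\varrho+\log t)$. We conclude by letting $t\to\infty$ and then $T\to\infty$.
\end{proof}

When several data are involved we write $J_\infty[u_0]$, $M[u_0]$, and so on. By \eqref{rate} and monotone convergence at a fixed time,
\begin{equation}\label{mono}
u_0^j\uparrow u_0\in\mathcal C_K(\xi)\quad\Longrightarrow\quad J_\infty[u_0^j]\uparrow J_\infty[u_0].
\end{equation}

\begin{lemma}\label{lower}
Let $\tilde u_0\le u_0$, and suppose that $u\le K'e^{-\lambda(b_\xi-c_*t)}$ for $t\ge1$. There is $\kappa>0$, depending only on $d$, $f$ and $K'$, such that
\[
J_\infty[u_0]-J_\infty[\tilde u_0]\ge\kappa\int\Theta_2(b_\xi)e^{\lambda b_\xi}(u_0-\tilde u_0)\dd\mu\ge\kappa\,M[u_0-\tilde u_0](\xi).
\]
\end{lemma}

\begin{proof}
We have $f(u)-f(\tilde u)\ge(\lambda^2-\|f''\|_\infty u)(u-\tilde u)$. Hence $p:=v-\tilde v\ge0$ satisfies $p_t\ge p_{\varrho\varrho}-K''e^{-\lambda\varrho}p$ for $t>1$, where $K''=K'\|f''\|_\infty$. Let $\psi$ solve
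\[
\psi''=K''e^{-\lambda\varrho}\psi,\qquad\psi(0)=0,\quad\psi'(0)=1 .
\]
By convexity and Gronwall's inequality, $\varrho\le\psi\le C_{K'}\varrho$ for $\varrho\ge0$. The Dirichlet problem for $\partial_t-\partial_\varrho^2+K''e^{-\lambda\varrho}$ on the half-line conserves the integral against $\psi$. Comparing $p$ with the solutions whose data at $t=2$ are compactly supported truncations of $p(\cdot,2)$, we obtain
\[
C_{K'}\int_0^\infty\varrho\,p(\varrho,t)\dd\varrho\ge\int_0^\infty\varrho\,p(\varrho,2)\dd\varrho\quad\text{for }t\ge2 .
\]
Finally, $(u-\tilde u)(\cdot,2)\ge e^{-2\|f'\|_\infty}e^{2\Delta}(u_0-\tilde u_0)$, and we apply \eqref{Theta}.
\end{proof}

\subsection{From the leading edge to the front}

We will use several times the barrier
\[
\Gamma(s):=2-(1+s)^{-1},\qquad 1\le\Gamma\le2,\quad-\Gamma''=2(1+s)^{-3}\quad\text{for }s\ge0 .
\]

\begin{lemma}\label{near}
For large $t$, $s\ge0$ and $|\theta-\xi|\le1/(4K)$,
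\begin{equation}\label{sharp}
u(m(t)+s,\theta,t)\le C(1+s)e^{-\lambda s}.
\end{equation}
Let $\overline V(s,t):=e^{\lambda s}\mathcal R_\xi[u(\cdot,t)](m(t)+s)$. Given a tight family and $\varepsilon>0$, there are $C_\varepsilon$ and $T_\varepsilon$ such that, for all data in the family,
\begin{equation}\label{match}
|\overline V(s,t)-As|\le\varepsilon s+C_\varepsilon\quad\text{for }0\le s\le t^{1/5},\ t\ge T_\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Let $V(s,\theta,t):=e^{\lambda s}u(m(t)+s,\theta,t)$. If $|\theta-\xi|\le1/(2K)$, then $u_0\in\mathcal C_{2K}(\theta)$. Since $\lambda k=3/2$, estimate \eqref{logu} in the direction $\theta$ gives $V\le C(s+\log t)$. This proves \eqref{sharp} for $s\ge t^{1/5}$.

Consider the region $0<s<t^{1/5}$, $|\theta-\xi|<1/(2K)$, $t>T$, with $T$ large. With $\rho=m(t)+s$, put
\[
\mathcal H:=n(\coth\rho-1)-\frac kt=O(1/t),\qquad\mathcal L:=\partial_t-\partial_s^2-\mathcal H\partial_s-\sinh^{-2}\!\rho\,\Delta_{\Sd}.
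\]
In this region $\mathcal LV=-(\lambda\mathcal H+q(u))V\le Ct^{-4/5}$. Let $\zeta(\theta)\ge0$ be smooth, equal to $0$ for $|\theta-\xi|\le1/(4K)$ and to $1$ for $|\theta-\xi|\ge1/(2K)$. Since $\sinh^{-2}\rho$ is exponentially small in $t$,
\[
\mathcal L(s+\Gamma+t\zeta)\ge2(1+s)^{-3}-C/t\ge t^{-3/5}/8 .
\]
On the parabolic boundary we have $V\le C(s+\Gamma+t\zeta)$, because $V\le1$ at $s=0$ and $V\le Ct^{1/5}$ throughout. The maximum principle gives \eqref{sharp}.

For large $t$, the horoball $\{b_\xi\ge m(t)\}$ lies in the cone where \eqref{sharp} holds. By \eqref{rp}, on the horosphere $\{b_\xi=m(t)+s\}$, $s\ge0$, we then have
\begin{equation}\label{dom}
u\le C\big(1+s+\log(1+|w|^2)\big)e^{-\lambda s}(1+|w|^2)^{-\lambda}.
\end{equation}
Hence $\overline V\le C(1+s)$, and $Q\le C(1+s)e^{-\lambda s}$ at $\varrho=s-k\log t$. Since $\overline V(s,t)=t^{3/2}v(s-k\log t,t)$, the operator $\mathcal L_0:=\partial_t-\partial_s^2+\frac kt\partial_s$ satisfies, for $0<s<t^{1/5}$,
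\[
|\mathcal L_0(\overline V-As)|=\Big|\Big(\frac3{2t}-Q\Big)\overline V-\frac{kA}t\Big|\le\frac C{(1+s)^3},\qquad\mathcal L_0s\ge0,\qquad\mathcal L_0\Gamma\ge\frac2{(1+s)^3}.
\]
By Proposition~\ref{edge}, $|\overline V-As|\le\varepsilon s$ at $s=t^{1/5}$ for $t\ge T_\varepsilon$. Comparison with $\pm(\varepsilon s+C_\varepsilon\Gamma/2)$ gives \eqref{match}, if $C_\varepsilon$ is large.
\end{proof}

\subsection{A Liouville theorem}

\begin{proposition}\label{liouville}
Let $0\le U\le1$ solve $U_t=\Delta U+f(U)$ in $\Hd\times\R$, and put $s:=\rp-c_*t$. Assume that $U\le C(1+s)e^{-\lambda s}$ for $s\ge0$. Then there is $\alpha\ge0$ such that $e^{\lambda s}U-\alpha s$ is bounded in $\{s\ge0\}$. If $\alpha>0$, then $U=\Phi(s-\lambda^{-1}\log\alpha)$.
\end{proposition}

\begin{proof}
In this proof $y$ stands for $\theta_{\mathfrak p}\in\R^n$. In the variables $(y,s,t)$, the function $V:=e^{\lambda s}U$ satisfies
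\[
\mathcal PV:=V_t-V_{ss}-e^{-2(s+c_*t)}\Delta_yV=-q(U)V,\qquad|\mathcal PV|\le C(1+s)^{-3}\ \text{ for }s\ge0 .
\]
The operator $\mathcal P$ is conjugate to $\partial_t-\Delta-\lambda^2$. Thus the maximum principle applies in $\{s>0\}$ to subsolutions that are bounded above by $C(1+s)$.

\textsc{Step 1.} We show that the oscillation of $V$ in $y$ is bounded. Fix $y'\in\R^n$ and $0<\varepsilon<\min\{1,c_*/4\}$, and let $Z:=V(y+y',s,t)-V(y,s,t)$. The interior gradient estimate for $U$ reads $|\nabla_yV|\le C(1+s)e^{s+c_*t}$. Therefore, for $s\ge0$,
\[
|Z|\le C(1+s)\min\{1,|y'|e^{s+c_*t}\}\le C|y'|^\varepsilon e^{2\varepsilon s+\varepsilon c_*t}.
\]
Also $|Z|\le1$ at $s=0$. The maximum principle from time $-T$ gives
\[
|Z|\le C\Gamma(s)+C|y'|^\varepsilon e^{2\varepsilon s-\varepsilon c_*T+4\varepsilon^2(t+T)}\quad\text{for }t\ge-T .
\]
The last term vanishes as $T\to\infty$. Hence $|Z|\le C$, with $C$ independent of $y'$.

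\textsc{Step 2.} Let $W_T(s,t)$ solve the heat equation for $s>0$, $t>-T$, with zero boundary value and with datum $V(0,\cdot,-T)$. Then $0\le W_T\le C(1+s)$. By Step~1 and the maximum principle, $|V-W_T|\le C\Gamma$. Along a sequence $T\to\infty$, the odd extensions of $W_T$ converge to a caloric function $W$ in $\R\times\R$ with $|W|\le C(1+|s|)$. Interior estimates in large cylinders give $W_{ss}=0$. Thus $W=\alpha s$ for a constant $\alpha\ge0$, which proves the first assertion.

\textsc{Step 3.} Suppose that $\alpha=e^{\lambda\beta}>0$. Then $U\ge\delta>0$ in some slab $\{|s-s_0|\le1\}$. Each point of $\Hd$ lies on $\{s=s_0\}$ at some time, so \eqref{hair} shows that $U\to1$ uniformly as $s\to-\infty$. Fix $\delta',\nu>0$ with $f'\le-\nu$ in $[1-\delta',1]$. Choose $L$ such that $U$ and $\Phi(s-\beta)$ are at least $1-\delta'$ for $s\le-L$.

The maps
\begin{equation}\label{sym}
(y,\rp,t)\mapsto(y_0+e^{-c_*t_0}y,\ \rp+c_*t_0,\ t+t_0)
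\end{equation}
preserve both the equation and $s$. Any limit of compositions of $U$ with such maps still satisfies $e^{\lambda s}U=\alpha s+O(1)$. By the strong maximum principle, such a limit takes values in $(0,1)$. Hence $U$ stays away from $0$ and $1$ when $s$ is bounded. The function $\psi$ defined by $U=\Phi(s-\psi)$ is therefore bounded in $\{s\ge-L\}$, and by \eqref{tail} it tends uniformly to $\beta$ as $s\to\infty$. Let $\beta^-\le\beta\le\beta^+$ be its infimum and supremum in $\{s\ge-L\}$. We claim that
\[
\Phi(s-\beta^-)\le U\le\Phi(s-\beta^+)\quad\text{in }\Hd\times\R .
\]
Indeed, where one of these inequalities fails we have $s<-L$, and the two functions involved take values in $[1-\delta',1]$. Their positive difference is there a subsolution of $\partial_t-\Delta+\nu$. It is thus bounded by $e^{-\nu(t+T)}$ for all large $T$, which is impossible.

If $\beta^+>\beta$, the supremum is approached along a sequence on which $s$ is bounded. Recentering by \eqref{sym}, we obtain a limit solution that touches $\Phi(s-\beta^+)$ from below at time $0$. The two coincide for $t\le0$, which contradicts $e^{\lambda s}U=e^{\lambda\beta}s+O(1)$. So $\beta^+=\beta$. In the same way $\beta^-=\beta$.
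\end{proof}

\subsection{Convergence}

\begin{proposition}\label{conv}
Let $\mathcal F\subset\mathcal C_K(\xi)$ be tight, with $\inf_{\mathcal F}\int_{B_R(o)}u_0\dd\mu>0$ for some $R$. Then $\beta:=\lambda^{-1}\log(A/I)$ is bounded on $\mathcal F$. For every $D\ge0$, uniformly on $\mathcal F$,
\[
\lim_{t\to\infty}\ \sup_{\operatorname{dist}(x,\gamma_\xi)\le D}\big|u(x,t)-\Phi(\rho(x)-m(t)-\beta)\big|=0 .
\]
\end{proposition}

\begin{proof}
The bounds for $\beta$ follow from \eqref{rate} and from Lemma~\ref{lower} with $\tilde u_0=0$, which applies by \eqref{rough1}.

Take solutions $u^j$ with data in $\mathcal F$, and times $t_j\to\infty$. Along a subsequence, their constants $A_j$ converge to some $A_*>0$, and
\[
U_j(y,h,t):=u^j\big(e^{m(t_j)}y,\ e^{m(t_j)}h,\ t_j+t\big)
\]
converges locally uniformly to an entire solution $U$. By \eqref{half} and \eqref{rp},
\[
\rho\big(e^{m(t_j)}y,e^{m(t_j)}h\big)-m(t_j+t)\to\rp(y,h)-c_*t
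\]
locally uniformly. Thus \eqref{sharp} shows that Proposition~\ref{liouville} applies to $U$. Let $\alpha$ be the constant that it provides. By \eqref{dom} and dominated convergence, for every $s\ge0$,
\[
\overline V_j(s,t_j)\to e^{\lambda s}\mathcal R_\xi[U(\cdot,0)](s)=\int_{\R^n}\frac{\alpha\big(s+\log(1+|w|^2)\big)+O(1)}{(1+|w|^2)^\lambda}\dd w=\alpha Is+O(1).
\]
We insert this in \eqref{match}, and let $s\to\infty$ and then $\varepsilon\to0$. This gives $\alpha I=A_*>0$, so $U$ is the wave with shift $\lambda^{-1}\log(A_*/I)$. The sequences were arbitrary. Hence the asserted convergence holds in the region $|\rho-m(t)|\le L$, for every $L$.

If $\rho\ge m(t)+L$ and $L$ is large, both functions are small, by \eqref{sharp}. It remains to consider $\rho\le m(t)-L$. By what we have proved, there are $\delta$ and $T_1$ such that $u(\cdot,\tau)\ge\delta$ in $B_1(\gamma_\xi(m(\tau)))$ for all $\tau\ge T_1$ and all data in $\mathcal F$. We may assume that $m$ is positive and increasing in $[T_1,\infty)$. If $m(T_1)\le\rho(x)\le m(t)-L$, then $\rho(x)=m(\tau)$ with $t-\tau\ge L/c_*$, and $x$ is within distance $2D$ of $\gamma_\xi(m(\tau))$. By \eqref{hair}, $u(x,t)$ is close to $1$ when $L$ is large. The points with $\rho\le m(T_1)$ are covered by \eqref{hair} with $t_0=T_1$.
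\end{proof}

\subsection{Necessity and end of the proof}

\begin{lemma}\label{nec}
Let $u_0$ have compact support, and suppose that $J_\infty\le\bar J$ in the direction $\xi$. Then $M(\xi)$ is bounded by a constant depending only on $d$, $f$ and $\bar J$.
\end{lemma}

\begin{proof}
All data $g$ that vanish outside $B_1(o)$ belong to one class $\mathcal C_{K_0}(\xi)$. By \eqref{rough1} and Lemma~\ref{lower}, they satisfy $J_\infty[g]\ge\kappa_0\int g\dd\mu$, with $\kappa_0=\kappa_0(d,f)>0$.

Take $x_0\in\Hd$ and $t_0\ge0$ with $\varrho_0:=b_\xi(x_0)-c_*t_0\ge0$. We apply the previous bound with origin $x_0$, initial time $t_0$ and $g=u(\cdot,t_0)\one_{B_1(x_0)}$. The new Busemann function is $b_\xi-b_\xi(x_0)$, and the solution with datum $g$ lies below $u$. Therefore
\[
\kappa_0\int_{B_1(x_0)}u(\cdot,t_0)\dd\mu\le\limsup_{t\to\infty}\,e^{-\lambda\varrho_0}\int(\varrho-\varrho_0)^+v(\varrho,t)\dd\varrho\le\bar Je^{-\lambda\varrho_0}.
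\]
For $\varrho_0<0$, a bound of the same form follows from $u\le1$. Lemma~\ref{smooth} gives $u\le C(1+\bar J)e^{-\lambda(b_\xi-c_*t)}$ for $t\ge1$, with $C=C(d,f)$. We conclude by Lemma~\ref{lower} with $\tilde u_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The superscript $R$ refers to the datum $u_0\one_{B_R(o)}$, which is nontrivial for large $R$. The functions $M^R$ are continuous and increase to $M$.

\textsc{Sufficiency.} If $M$ is bounded near $\xi$, then $\{u_0\}$ is a tight family in some $\mathcal C_K(\xi)$. Proposition~\ref{conv} gives \eqref{TW} and \eqref{formula} at $\xi$. We can use the same $K$ for all directions in a compact set $\Sigma\subset\Omega$. By \eqref{rate} and Lemma~\ref{lower}, $\beta$ is then bounded in $\Sigma$.

If $M$ is also continuous, Dini's theorem gives $M^R\to M$ uniformly in $\Sigma$. Since $\{b_\theta>R\}\cap B_R(o)=\emptyset$, the rotations of $u_0$ that bring the points of $\Sigma$ to a fixed direction form a tight family. Hence \eqref{TW} is uniform in $\Sigma$.

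Whenever \eqref{TW} is locally uniform, $\Phi(-\beta)$ is the locally uniform limit of the continuous functions $u(m(t),\cdot,t)$, so $\beta$ is continuous. In particular, each $\beta^R$ is well defined and continuous in $\Sd$.

\textsc{Necessity in} (i). If \eqref{TW} holds at $\theta$, then $\beta^R(\theta)\le\beta(\theta)$, because $u^R\le u$. By \eqref{formula} and Lemma~\ref{nec}, an upper bound for $\beta(\theta)$ yields a bound for $M^R(\theta)$ that does not depend on $R$ or $\theta$. We let $R\to\infty$.

\textsc{Necessity in} (ii). We have seen that $\beta$ is continuous. By (i), $M$ is locally bounded and $J_\infty=2\sqrt\pi Ie^{\lambda\beta}$. By \eqref{mono} and Dini's theorem, $J_\infty^R\to J_\infty$ uniformly in each compact $\Sigma\subset\Omega$. Lemma~\ref{lower} gives $0\le M-M^R\le C_\Sigma(J_\infty-J_\infty^R)$ in $\Sigma$. Thus $M$ is continuous.

\textsc{Proof of} (iii). If $M(\theta)=\infty$, Lemma~\ref{nec} forces $\beta^R(\theta)\to\infty$. For every large $R$ we have $\liminf_{t\to\infty}u(m(t)+s,\theta,t)\ge\Phi(s-\beta^R(\theta))$, and the claim follows.
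\end{proof}

\section{The shift: Regularity and range}\label{shift}

\subsection{Lipschitz bounds}

We use the reflection argument known in $\R^d$ from the work of Jones \cite{Jo}; see also \cite{MPT} for the hyperbolic space.

\begin{proof}[Proof of Theorem~\ref{reg}\,\textup{(i)}]
It suffices to prove the upper bound in \eqref{lip} for $\xi\ne\xi'$. Let $\ell>\sup_{\supp u_0}(b_\xi-b_{\xi'})$. In a half-space model with $\xi=\infty$ and $\xi'=0$, we have $b_\xi-b_{\xi'}=\log(|y|^2+h^2)+\text{const}$. Thus $\Pi:=\{b_\xi-b_{\xi'}>\ell\}$ is bounded by a hyperplane, and it contains $\{b_\xi\ge z\}$ for large $z$. The reflection $\iota$ across $\partial\Pi$ satisfies $b_{\xi'}\circ\iota=b_\xi-\ell$.

Since $u_0=0$ near $\overline\Pi$, the comparison principle gives $u\le u\circ\iota$ in $\Pi$. Hence $\mathcal R_\xi u(z)\le\mathcal R_{\xi'}u(z-\ell)$ for large $z$ and all $t$. In the notation of Lemma~\ref{near}, with the direction as a subscript, this reads $\overline V_\xi(s,t)\le e^{\lambda\ell}\,\overline V_{\xi'}(s-\ell,t)$. By \eqref{match}, $A_\xi\le e^{\lambda\ell}A_{\xi'}$. Therefore $\beta(\xi)-\beta(\xi')\le\ell$, which proves \eqref{lip}.

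In the ball model, $b_\xi(x)-b_{\xi'}(x)=2\log(|x-\xi'|/|x-\xi|)$. Consequently,
\begin{equation}\label{lip2}
|\beta(\xi)-\beta(\xi')|\le\frac{2|\xi-\xi'|}{\operatorname{dist}_{\R^d}(\{\xi,\xi'\},\supp u_0)} .
\end{equation}
At a point with $\rho\le R$, the spherical gradient of $\xi\mapsto b_\xi$ is bounded by
\[
\max_\vartheta\frac{\sinh\rho\,\sin\vartheta}{\cosh\rho-\sinh\rho\,\cos\vartheta}=\sinh\rho\le\sinh R .
\]
This gives the bound for $\nabla\beta$. If the support shrinks to a point $x_0$ with $\rho(x_0)=R$, then \eqref{lip} shows that $\beta(\xi)-\beta(\xi')\to b_\xi(x_0)-b_{\xi'}(x_0)$. So the constant is optimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{trapped}]
The case $i=\mathfrak e$ has just been proved. Otherwise, take $o\in\{\rho_i=0\}$, and let $\gamma_\xi$ be the ray from $o$ along which $\theta_i$ is constant and $\rho_i=\rho$. The point $\xi$ is not in the Euclidean closure of $\{\rho_i\le R\}$. Hence the family $\mathcal F$ of all data satisfying the two given bounds fulfills the hypotheses of Proposition~\ref{conv}. The isometries that preserve $\rho_i$ also preserve $\mathcal F$, and they act transitively and isometrically on $\mathcal N_i$. This gives the uniform convergence, with $\beta_i$ bounded.

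The geodesic with coordinate $\theta_i$ starts at $x'=(0,\theta_i)$ and ends at a point $\xi'\in\Omega_0$, and both points depend smoothly on $\theta_i$. Along it, $\rho-\rho_i\to b_{\xi'}(x')$. By Proposition~\ref{conv}, $\beta_i(\theta_i)=\beta(\xi')-b_{\xi'}(x')$. By \eqref{lip2}, $\beta_i$ is Lipschitz near $\theta_i(o)$, uniformly on $\mathcal F$. Transitivity makes this bound global.
\end{proof}

\subsection{Higher regularity}

In this subsection $u_0\not\equiv0$ is supported in $\{\rho\le R\}$, and constants may depend on $u_0$. Let $\mathcal D:=\partial_t-\Delta-f'(u)$. All the angular derivatives of $u$ will be controlled by one barrier.

\begin{lemma}\label{barrier}
There are $T,\kappa>0$ and $W\in W^{2,1}_{\infty,\rm loc}(\Hd\times[T,\infty))$ such that
\[
0<W\le1,\qquad\mathcal DW\ge\kappa W^2,\qquad W(\cdot,T)\ge\kappa e^{-(\lambda+1)\rho}.
\]
\end{lemma}

\begin{proof}
\textsc{Step 1.} Let $\mathcal A\Psi:=-\Psi''-2\lambda\Psi'-f'(\Phi)\Psi$, acting on functions of $\sigma\in\R$. We construct $\Psi>0$, constant near $-\infty$, such that, for some $\kappa_1>0$,
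\begin{equation}\label{Psi}
\mathcal A\Psi\ge\frac{4\kappa_1\Psi}{(1+\sigma^+)^4},\qquad|\Psi'|+|\Psi''|\le C\Psi,\qquad p:=\frac{\Psi'}\Psi+\lambda=\frac1\sigma+O(\sigma^{-2})\ \text{ as }\sigma\to\infty .
\end{equation}
Put $\phi:=-e^{\lambda\sigma}\Phi'>0$. The function $(e^{\lambda\sigma}\Phi)''=q(\Phi)e^{\lambda\sigma}\Phi$ decays exponentially at $+\infty$. With \eqref{tail}, this gives $\phi=\lambda\sigma+O(1)$ and $\phi'/\phi=1/\sigma+O(\sigma^{-2})$ there. Choose $L>0$ such that $f'(\Phi)\le f'(1)/2$ for $\sigma\le-L$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ near $-\infty$, $\chi'>0$ in $[-L,\infty)$, and $\chi'=\sigma^{-2}$ for large $\sigma$. Since $\mathcal A\Phi'=0$,
\[
\Psi_0:=-\Phi'\Big(1+\int_\sigma^\infty\frac\chi{\phi^2}\Big)\quad\text{satisfies}\quad\mathcal A\Psi_0=-\Phi'\,\frac{\chi'}{\phi^2}\ge0 .
\]
Thus $\Psi_0$ has the properties \eqref{Psi} in $[-L,\infty)$. We add to it a small multiple of a smooth nonnegative function that equals $1$ for $\sigma\le-L$ and $0$ for $\sigma\ge0$. Then \eqref{Psi} holds in $\R$. Finally, $\Psi_0$ and its first two derivatives vanish at $-\infty$. We may therefore cut off $\Psi_0$ far to the left, at the cost of reducing $\kappa_1$. This defines $\Psi$, which is comparable to $(1+\sigma^+)e^{-\lambda\sigma^+}$.

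\textsc{Step 2.} Let $\eta:=\sigma^+/\sqrt t$, $Y:=(1+\eta^2)^{-2}$, and
\[
E(\sigma,t):=(1-C_1t^{-1/10})e^{-\eta^2/4}+t^{-1/10}Y,\qquad\mathcal M:=\partial_t-\partial_\sigma^2-\frac2\sigma\partial_\sigma-\frac3{2t}.
\]
For $\sigma>0$ we have $\mathcal Me^{-\eta^2/4}=0$. Moreover, $t^{11/10}Y^{-1}\mathcal M(t^{-1/10}Y)$ is a bounded function of $\eta$, which tends to $2-\frac32-\frac1{10}=\frac25$ as $\eta\to\infty$. Hence we can fix $C_1\ge1$ such that
\[
\mathcal ME\ge\tfrac14t^{-11/10}Y\quad\text{for }\sigma>0 .
\]
The function $E$ is $C^{1,1}$ in $\sigma$. For large $t$ it satisfies
\[
0<E\le CY,\qquad|E_\sigma|\le C\min\{\sigma^+/t,\,t^{-1/2}\}Y,\qquad|E_{\sigma\sigma}|\le CY/t,
\]
and $E\ge1/2$ for $\sigma\le t^{1/5}$. For $\sigma<0$ it does not depend on $\sigma$, and $E_t\ge0$.

\textsc{Step 3.} Take $\tilde\beta\in C^\infty(\Sd)$ uniformly close to $\beta$, and set $\sigma:=\rho-m(t)-\tilde\beta(\theta)$. For large $t$, the difference $u-\Phi(\sigma)$ is uniformly small by Theorem~\ref{main}. By \eqref{sharp} it is also $O((1+\sigma^+)e^{-\lambda\sigma^+})$. We can thus fix $\tilde\beta$ such that, for large $t$,
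\[
|f'(u)-f'(\Phi(\sigma))|\le2\kappa_1(1+\sigma^+)^{-4}.
\]
Define $W:=\Psi(\sigma)E(\sigma,t)$. It is constant in space in a ball $\{\rho\le m(t)-C\}$. Outside this ball, $|\nabla\sigma|^2=1+O(t^{-2})$ and $\Delta\sigma=n+O(t^{-2})$. For $\sigma>0$ we obtain
\begin{align*}
\frac{\mathcal DW}\Psi&\ge\frac{2\kappa_1E}{(1+\sigma)^4}+\mathcal ME-2\Big(p-\frac1\sigma\Big)E_\sigma+\frac kt\,(pE+E_\sigma)-\frac{CY}{t^2}\\
&\ge\frac{2\kappa_1E}{(1+\sigma)^4}+\Big(\frac14t^{-11/10}-\frac C{t(1+\sigma)}-Ct^{-3/2}\Big)Y .
\end{align*}
Let $t$ be large. If $\sigma\ge t^{1/5}$, the last bracket is positive. If $0<\sigma\le t^{1/5}$, its negative part is $O(1/t)$, and is absorbed by half of the first term. For $\sigma<0$ we simply have $\mathcal DW/\Psi\ge2\kappa_1E-C/t$. In all cases,
\[
\mathcal DW\ge\kappa_1(1+\sigma^+)^{-4}W\quad\text{for }t\ge T .
\]
Since $W\le C(1+\sigma^+)e^{-\lambda\sigma^+}$, this implies $\mathcal DW\ge\kappa W^2$. The inequality persists if we divide $W$ by a large constant to achieve $W\le1$. The bound at time $T$ follows from $E\ge t^{-1/10}Y$.
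\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}\,\textup{(ii)}]
Let $X$ generate the rotations, with unit angular speed, of a two-dimensional plane through $o$. The constants below do not depend on the plane. Since $X$ commutes with $\Delta$, the functions $u_j:=X^ju/j!$, $1\le j\le N$, are strong solutions to
\begin{equation}\label{uj}
\mathcal Du_j=\sum_{l=2}^j\frac{f^{(l)}(u)}{l!}\sum_{\substack{j_1+\dots+j_l=j\\ j_1,\dots,j_l\ge1}}u_{j_1}\cdots u_{j_l}.
\end{equation}
Extended by zero to $t\le0$, the function $u$ solves the equation in $\{\rho>R\}\times\R$. By Lemma~\ref{smooth}, on bounded time intervals it decays faster than any exponential in $\rho$. The field $X$ and its covariant derivatives are $O(e^\rho)$. By interior estimates, each $u_j$ is therefore bounded in $\{\rho\ge R+1\}\times[0,T]$, and in $\Hd\times[T,T']$ for every $T'$. So the maximum principle applies in these sets.

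Suppose that in one of these sets we have a barrier $0<W\le1$ with $\mathcal DW\ge\kappa W^2$, and that $|u_j|\le\bar a_jW$ on the parabolic boundary. By \eqref{uj} and induction, $|u_j|\le a_jW$ in the whole set, where
\[
a_j:=\bar a_j+\frac1\kappa\sum_{l=2}^jF_l\sum_{j_1+\dots+j_l=j}a_{j_1}\cdots a_{j_l},\qquad F_l:=\frac{\|f^{(l)}\|_\infty}{l!}.
\]
If $f$ is analytic and $\bar a_j\le C^j$, then also $a_j\le C'^{\,j}$. Indeed, $a(\tau)=\sum_{j\ge1}a_j\tau^j$ is the unique formal solution without constant term of
\[
a=\sum_{j\ge1}\bar a_j\tau^j+\kappa^{-1}\sum_{l\ge2}F_la^l,
\]
and this equation has an analytic solution near $0$, by the implicit function theorem.

We apply this first in $\{\rho\ge R+1\}\times[0,T]$, with the barrier $e^{C_2(t-T)-(\lambda+1)\rho}$ and $C_2$ large. We then apply it in $\Hd\times[T,\infty)$, with the barrier of Lemma~\ref{barrier}. The only additional input is a bound for $u_j$ on the compact sets $\{\rho=R+1\}\times[0,T]$ and $\{\rho\le R+1\}\times\{T\}$, which follows from interior regularity. If $f$ is analytic, this bound has the form $C^j$. This is the interior analyticity theorem: smooth solutions to a parabolic equation with analytic coefficients and nonlinearity satisfy $|\partial_x^\alpha u|\le C^{|\alpha|+1}\alpha!$ on compact subsets of their space-time domain \cite{Fr,KN}.

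We conclude that $|X^ju|\le a_j\,j!$ for $t\ge T$. In other words, the derivatives of order $j\le N$ of $u(m(t),\cdot,t)$ along all great circles are bounded uniformly in $t$. By polarization they control the covariant derivatives, up to curvature terms of lower order. Hence these functions are bounded in $C^N(\Sd)$, and their limit $\Phi(-\beta)$ belongs to $C^{N-1,1}(\Sd)$. In the analytic case the limit is smooth, and its derivatives along great circles are bounded by $C^jj!$. Its Taylor expansion in normal coordinates then converges to it geometrically near each point, so it is analytic. Since $\Phi'<0$ and $\Phi$ is at least as regular as $f$, the same conclusions hold for $\beta$.
\end{proof}

\subsection{Prescribing the shift}

We now regard $J(t)$ and $J_\infty$ as functions of the direction.

\begin{lemma}\label{add}
Let $u_0$ have compact support, possibly empty, and let $0\le\varphi\in C(\Sd)$. Put $g_R:=R^{-1}\varphi(\theta)e^{-\lambda\rho}\one_{\{R<\rho<R+1\}}$. Then, as $R\to\infty$,
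\[
M[g_R]\to I\varphi\quad\text{and}\quad J_\infty[u_0+g_R]\to J_\infty[u_0]+I\varphi\quad\text{uniformly in }\Sd .
\]
\end{lemma}

\begin{proof}
Let $\Theta(z)=z^++O(1)$. On the support of $g_R$, the quotient $\Theta(b_\xi)/R$ is bounded, and it tends to $1$ where $\rho-b_\xi$ is bounded. The kernels in \eqref{approx} have uniformly small mass where $\rho-b_\xi$ is large. Hence
\begin{equation}\label{shell}
\int\Theta(b_\xi)e^{\lambda b_\xi}g_R\dd\mu\to I\varphi(\xi)\quad\text{uniformly in }\xi .
\end{equation}
This proves the first claim. It also shows that, for large $R$, the data $u_0+g_R\le1$ belong to $\mathcal C_K(\xi)$ with $K$ independent of $R$ and $\xi$.

Fix $T\ge3$, and let $p\ge0$ be the difference of the solutions with data $u_0+g_R$ and $u_0$. By Lemma~\ref{smooth}, for $t\le T$ both solutions are at most $C_Te^{-\lambda\rho}$, and $p\le C_TR^{-1}e^{-\lambda\rho}$. Hence $|p_t-\Delta p-\lambda^2p|\le C_TR^{-1}e^{-2\lambda\rho}$, and Duhamel's formula gives
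\[
|p(\cdot,T)-e^{\lambda^2T}e^{T\Delta}g_R|\le C_TR^{-1}e^{-2\lambda\rho}.
\]
By \eqref{approx}, this error contributes at most $C_T/R$ to $J(T)$. By \eqref{Theta} and \eqref{shell}, the difference between the two values of $J(T)$ tends uniformly to $I\varphi$. We conclude by letting $T\to\infty$ in \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Let $F:=2\sqrt\pi Ie^{\lambda\beta}$ and $u_0^0:=0$. Suppose that $u_0^j$ has compact support and that the continuous function $\varphi_j:=F-J_\infty[u_0^j]$ is positive. We apply Lemma~\ref{add} with $\varphi=\varphi_j/(2I)$. For $R$ large, the datum $u_0^{j+1}:=u_0^j+g_R$ satisfies
\[
u_0^{j+1}\le1,\qquad\tfrac13\varphi_j\le\varphi_{j+1}\le\tfrac23\varphi_j,\qquad M[g_R]\le\varphi_j .
\]
Thus $J_\infty[u_0^j]\to F$ uniformly, which proves the density statement. Let $u_0$ be the increasing limit of the $u_0^j$. The function $M[u_0]$ is the sum of a uniformly convergent series of continuous functions, and $J_\infty[u_0]=F$ by \eqref{mono}. Theorem~\ref{main} completes the proof.
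\end{proof}

\end{document}
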